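\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title[Banded matrices with real spectra]{Banded Matrices with Real Spectra:\\
Interlacing, a Stable Favard Theorem, and Toeplitz Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spectral Favard theorem for nonsymmetric banded matrices has rested on a positive bidiagonal factorization, which arbitrarily small perturbations can destroy. Here the theorem is proved on an open class that requires neither total positivity nor symmetry. This class is the interior of the set of bounded real banded matrices whose consecutive sections have interlacing eigenvalues. An explicit quotient gives the exact distance to its boundary. It contains, in any prescribed band, all bounded Jacobi matrices with off-diagonal entries bounded away from zero. It also contains all banded totally positive Toeplitz matrices whose support avoids the origin. Small real banded perturbations of these matrices have real simple spectra in every section, with a threshold independent of the size.

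For banded totally positive matrices with Toeplitz limits, and for matrices of the open class under a root condition, bounded variation of the diagonals gives strong asymptotics, an explicit positive continuous density, and the sine-kernel limit. In particular, the boundary determinant of an admissible finite block has no interior zeros, in every bandwidth. This answers both parts of the second problem posed by Ma\~nas.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A matrix of bandwidth $(p,q)$ has at most $p$ nonzero subdiagonals and $q$ nonzero superdiagonals. It is banded totally positive (BTP) if all minors permitted by the band are positive. A positive bidiagonal factorization (PBF) writes it as a product of $p$ lower and $q$ upper bidiagonal matrices with positive entries. The spectral Favard theorem of Branquinho, Foulqui\'e-Moreno, and Ma\~nas \cite{BFM} represents the powers of a bounded matrix with a PBF by a $q\times p$ matrix of positive measures and two families of mixed-type multiple orthogonal polynomials. The unbounded version \cite{BFMU} also assumes such factorizations.

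Ma\~nas \cite{M} determined when a PBF exists and when it is stable, and computed the spectral data of BTP Toeplitz matrices. Two limitations emerge from that work. First, the hypothesis of the Favard theorem is fragile: one repeated root of a Toeplitz symbol places the matrix on the boundary of the PBF class. Second, the explicit theory covers only finite changes of a Toeplitz matrix, and only where a boundary determinant is nonzero. Both limitations are addressed here through the two corner cofactors of the finite sections.

\medskip\noindent
\emph{A stable Favard theorem.}
Call a matrix \emph{interlacing} if each of its sections has real eigenvalues, strictly separated by those of the section with the first row and column removed. This says that all the associated Gauss quadratures have positive weights. Theorem~\ref{thm:distance} computes the distance from an interlacing matrix to the complement of this class, and so characterizes the interior points. The spectral Favard theorem holds at every one of them (Theorem~\ref{thm:favard}).

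The interior is large (Theorem~\ref{thm:interior}). It contains a neighborhood of every nondegenerate Jacobi matrix, although such a matrix may have sections with exponentially close eigenvalues. It therefore contains matrices that no shift or diagonal similarity makes symmetric or totally nonnegative. It also contains Toeplitz matrices on the boundary of the PBF class. At those matrices the factorization is unstable and the spectral theorem is stable.

\medskip\noindent
\emph{Toeplitz tails.}
The second problem in \cite[Section~5]{M} has two parts. It asks whether the boundary determinant of every admissible finite block is nonzero inside the support, and which tail hypotheses give strong asymptotics, local kernel limits, and explicit measures. Nonvanishing is proved in \cite[Proposition~4.52]{M} for $\min(p,q)=1$, for changes of the first entry, and for reordered constant factors with $p+q\le5$.

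Theorem~\ref{thm:tail} shows that bounded variation of the diagonals suffices for all three conclusions, in every bandwidth and without a PBF. Corollary~\ref{cor:boundary} answers the first part affirmatively. The decisive fact is a supermultiplicative inequality for corner cofactors (Lemma~\ref{lem:corner}). Summability of the differences cannot be replaced by summability of any higher power (Example~\ref{ex:sharp}). With no tail hypothesis, Theorem~\ref{thm:carmona} still gives a limit formula for the scalar measure of every bounded BTP matrix.

\medskip\noindent
\emph{Earlier work.}
Deducing real spectra from signs of almost principal minors goes back to Gantmacher and Krein \cite{GK} and Kotelyanskii \cite{Kot}. Real spectra of nonsymmetric Toeplitz sections are studied in \cite{SS}. The quotient in Theorem~\ref{thm:distance} is the backward error of Oettli and Prager \cite{OP}, and Theorem~\ref{thm:carmona} adapts Carmona's averaging over boundary conditions \cite{Car}. For Jacobi matrices, the density and asymptotics in Theorem~\ref{thm:tail} are due to M\'at\'e, Nevai, and Totik \cite{MN,MNT}; kernel limits under bounded variation are treated in \cite{ST}. Summable perturbations of higher-order three-term recurrences are treated in \cite{AKS}. Lemma~\ref{lem:levinson} is a form of the discrete Levinson theorem \cite{BL}. Exterior powers and ratios of cofactors are used for constant coefficients in \cite[Section~4.4]{M}.

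Section~\ref{sec:favard} treats interlacing and the Favard theorem, and Section~\ref{sec:tails} treats Toeplitz tails.

\section{Interlacing and the spectral Favard theorem}\label{sec:favard}

\subsection{Sections and corner cofactors}

Fix $p,q\ge1$ and put $m\coloneqq p+q$. Matrices are real, bounded, and indexed from zero, with $T_{i,j}=0$ unless $-q\le i-j\le p$. The extreme diagonals may contain zeros unless this is excluded. The norm $|T|\coloneqq\sup|T_{i,j}|$ is equivalent to the operator norm $\|T\|$ on $\ell^2$.

Let $T_{[a,b]}$ be the section with indices $a,\dots,b$, and let $\chi_{a,b}(x)\coloneqq\det(x-T_{[a,b]})$, with value one for an empty section. For $a<b$, the entries $(a,b)$ and $(b,a)$ of $\adj(x-T_{[a,b]})$ are the \emph{corner cofactors}
\begin{align*}
u_{a,b}(x)&\coloneqq\det(T-x)[\{a,\dots,b-1\},\{a+1,\dots,b\}],\\
v_{a,b}(x)&\coloneqq\det(T-x)[\{a+1,\dots,b\},\{a,\dots,b-1\}].
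\end{align*}
Transposition interchanges them. The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:DJ}
\chi_{a,b-1}\chi_{a+1,b}-\chi_{a,b}\chi_{a+1,b-1}=u_{a,b}v_{a,b}.
\end{equation}
Abbreviate $\chi_N\coloneqq\chi_{0,N-1}$, $u_N\coloneqq u_{0,N}$, and $v_N\coloneqq v_{0,N}$.

The matrix $T$ is \emph{interlacing} if, for all $a<b$, the zeros of $\chi_{a,b}$ and $\chi_{a+1,b}$ are real and strictly interlace. Every BTP matrix is interlacing, because its sections are oscillatory \cite{GK}.

Let $T$ be interlacing. For each eigenvalue $\lambda$ of $T_{[0,N]}$, choose real right and left eigenvectors $y,\ell$ with $\sum_n\ell_ny_n=1$, and put
\[
\rho_N^{i,j}\coloneqq\sum_\lambda y_i\ell_j\,\delta_\lambda,\qquad \rho_N\coloneqq\rho_N^{0,0}.
\]
Interlacing gives $y_0\ell_0=\chi_{1,N}(\lambda)/\chi_{0,N}'(\lambda)>0$. For fixed $i,j,k$ and large $N$, the $k$th moment of $\rho_N^{i,j}$ is $(T^k)_{i,j}$. Hence the probability measures $\rho_N$, supported in $[-\|T\|,\|T\|]$, converge weakly to a measure $\rho$.

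Where the denominators are nonzero, define
\[
A_n^N(x)\coloneqq\frac{[\adj(x-T_{[0,N]})]_{N,n}}{v_N(x)},\qquad
B_n^N(x)\coloneqq\frac{[\adj(x-T_{[0,N]})]_{n,N}}{u_N(x)}.
\]
Entry $(N,N)$ of the resolvent identity gives
\begin{equation}\label{eq:CD}
k^N(x,x')\coloneqq\sum_{n=0}^NA_n^N(x)B_n^N(x')
=\frac{\chi_{N+1}(x)\chi_N(x')-\chi_N(x)\chi_{N+1}(x')}{(x-x')\,v_N(x)u_N(x')}.
\end{equation}
At an eigenvalue, $A^N$ and $B^N$ are eigenvectors with first entry one. Thus
\begin{equation}\label{eq:weights}
\rho_N^{i,j}(\{\lambda\})=B_i^N(\lambda)A_j^N(\lambda)/k^N(\lambda,\lambda).
\end{equation}

\begin{lemma}[Supermultiplicativity of corner cofactors]\label{lem:corner}
If $T$ is BTP and $x>0$, then $u_{a,b}(x)>0$ and $v_{a,b}(x)>0$. Moreover,
\begin{align*}
u_{a,b}(x)&\ge x^{q-1}T_{c,c+q}\,u_{a,c}(x)\,u_{c+q,b}(x),&&a<c<b-q,\\
v_{a,b}(x)&\ge x^{p-1}T_{c+p,c}\,v_{a,c}(x)\,v_{c+p,b}(x),&&a<c<b-p.
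\end{align*}
\end{lemma}
\begin{proof}
In the determinant $u_{a,b}$ the entries containing $-x$ lie on the first subdiagonal, so each has cofactor sign $-1$. Expansion in these entries gives
\[
u_{a,b}(x)=\sum_{S\subseteq\{a+1,\dots,b-1\}}x^{b-a-1-|S|}\det T[\{a\}\cup S,\ S\cup\{b\}].
\]
All terms are nonnegative, and the term with the largest $S$ is positive.

Retain only the sets $S=S_1\cup\{c,c+q\}\cup S_2$, with $S_1$ below $c$ and $S_2$ above $c+q$. Rows of index less than $c$ vanish in columns $c+q$ and beyond, and row $c$ vanishes beyond column $c+q$. The minor is therefore block triangular, with value
\[
\det T[\{a\}\cup S_1,S_1\cup\{c\}]\;T_{c,c+q}\;\det T[\{c+q\}\cup S_2,S_2\cup\{b\}].
\]
Summing over $S_1,S_2$ proves the first inequality. Transposition gives the assertions for $v$.
\end{proof}

\subsection{The distance to loss of interlacing}

For $a<b$, a real number $x$, and a nonzero real vector $y$ supported in $\{a+1,\dots,b\}$, put
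\[
Q_T(a,b,x,y)\coloneqq\max_{a\le i\le b}\frac{|((T-x)y)_i|}{\sum_{j:\,-q\le i-j\le p}|y_j|},
\]
with $0/0\coloneqq0$. Define $Q_{T^{\mathsf T}}$ with $p$ and $q$ interchanged, and let
\[
d(T)\coloneqq\min\{\inf Q_T,\ \inf Q_{T^{\mathsf T}}\}.
\]

\begin{theorem}[Exact radius of interlacing]\label{thm:distance}
If $T$ is interlacing, then
\[
\inf\{|E|:\ E\text{ has bandwidth }(p,q),\ T+E\text{ is not interlacing}\}=d(T).
\]
In particular, $T$ is an interior point of the interlacing class if and only if $d(T)>0$.
\end{theorem}
\begin{proof}
Given $(a,b,x,y)$, set
\[
E_{i,j}\coloneqq-\frac{((T-x)y)_i\,\operatorname{sgn}y_j}{\sum_{k:\,-q\le i-k\le p}|y_k|}
\]
for $a\le i\le b$ and $j$ in the band, and set the other entries equal to zero. Then $|E|\le Q_T(a,b,x,y)$, and $(T+E-x)y$ vanishes in rows $a,\dots,b$. Since $y_a=0$, the number $x$ is an eigenvalue of both $(T+E)_{[a,b]}$ and $(T+E)_{[a+1,b]}$. Thus $T+E$ is not interlacing. The same construction applies to the transpose.

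Conversely, let $|E|<d(T)$ and fix $a<b$. For $0\le s\le1$, the sections of $T+sE$ on $[a,b]$ and $[a+1,b]$ have no common real eigenvalue. Indeed, at such an eigenvalue $x$ the matrix $x-(T+sE)_{[a,b]}$ is singular and entry $(a,a)$ of its adjugate is zero. If its kernel has dimension one, the adjugate is a nonzero multiple of $y\ell^{\mathsf T}$, so $y_a=0$ or $\ell_a=0$. If the kernel is larger, it contains a nonzero vector with $y_a=0$. In either case one of the quotients is at most $|sE|<d(T)$, a contradiction.

The set of $s$ for which the two spectra are real and strictly interlace is open. It is also closed, because a limit of such spectra interlaces weakly and has no common point. It contains $0$, and hence $1$.
\end{proof}

\begin{theorem}[Spectral Favard theorem at interior points]\label{thm:favard}
Let $T$ be interlacing with $d(T)>0$, and put $\Gamma\coloneqq2\|T\|/d(T)$. Define the unit triangular matrices
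\[
H\coloneqq I_q+(\Gamma+1)\sum_{i=1}^{q-1}e_ie_0^{\mathsf T},\qquad
K\coloneqq I_p+(\Gamma+1)\sum_{j=1}^{p-1}e_0e_j^{\mathsf T}.
\]
There is a unique $q\times p$ matrix $\Psi$ of compactly supported positive measures with
\begin{equation}\label{eq:moments}
\int x^k\,\dd\Psi=H\,[(T^k)_{i,j}]_{i<q,\,j<p}\,K,\qquad k\ge0.
\end{equation}
Its entries satisfy $\rho\le\Psi_{i,j}\le(2\Gamma+1)^2\rho$.

Suppose also that the extreme diagonals contain no zeros. Let the polynomial rows $\mathbf B_n$ and columns $\mathbf A_n$ solve $T\mathbf B=x\mathbf B$ and $\mathbf AT=x\mathbf A$, with initial matrices $H^{-1}$ and $K^{-1}$. Then
\[
\int x^k\,\mathbf B_n(x)\,\dd\Psi(x)\,\mathbf A_l(x)=(T^k)_{n,l},\qquad k,n,l\ge0.
\]
\end{theorem}
\begin{proof}
Let $N\ge m$, and let $y$ be a right eigenvector of $T_{[0,N]}$ with eigenvalue $\lambda$. In rows $0,\dots,N$, the vector $y-y_0e_0$ has residual $-y_0(T-\lambda)e_0$. This residual vanishes beyond row $p$, and its entries are at most $2\|T\||y_0|$ in modulus. Each of the rows $0,\dots,p$ has the columns $1,\dots,q$ in its band. The definition of $d(T)$ therefore gives
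\[
|y_1|+\dots+|y_q|\le\Gamma|y_0|.
\]
Consequently all entries of $H[y_0,\dots,y_{q-1}]^{\mathsf T}/y_0$ lie in $[1,2\Gamma+1]$. The same holds for $[\ell_0,\dots,\ell_{p-1}]K/\ell_0$. Every entry of $H[\rho_N^{i,j}]K$ thus lies between $\rho_N$ and $(2\Gamma+1)^2\rho_N$. The moments converge and the supports are uniformly bounded. The weak limit has the stated bounds and moments, and polynomial approximation gives uniqueness.

The last assertion follows by the algebraic argument of \cite[Corollary~4.21]{M}. Write $\mathbf B_n=\sum_s\mathbf B_{n,s}x^s$, and let $E_q$ select the first $q$ coordinates. The rows $\sum_s\mathbf B_{n,s}HE_qT^s$ equal $e_n^{\mathsf T}$ for $n<q$. They satisfy the same recurrence in $n$ as the rows $e_n^{\mathsf T}$, and its extreme coefficient is nonzero. Hence they equal $e_n^{\mathsf T}$ for all $n$. Similarly, $\sum_sT^sE_p^{\mathsf T}K\mathbf A_{l,s}=e_l$. Substitution in \eqref{eq:moments} completes the proof.
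\end{proof}

\subsection{Jacobi and Toeplitz interior points}

The following facts are quoted from \cite[Theorems~4.2, 4.25, and~4.34, and Proposition~4.39]{M}. A totally nonnegative Toeplitz matrix $[t_{i-j}]$ with $t_{-q},t_p>0$ is BTP. Put $\mathsf a(z)\coloneqq\sum t_jz^j$, and order the roots $z_1,\dots,z_m$ of $z^q(\mathsf a(z)-x)$ by increasing modulus, with $z_0\coloneqq0$ and $z_{m+1}\coloneqq\infty$.
\begin{itemize}
\item The set where $|z_q|=|z_{q+1}|$ is an interval $[\lambda_-,\lambda_+]\subset[0,\infty)$.
\item For $x>0$, one has $|z_{q-1}|<|z_q|$ and $|z_{q+1}|<|z_{q+2}|$.
\item For $\lambda_-<x<\lambda_+$, the middle roots are $r\ee^{\mp\ii\theta}$ with $0<\theta<\pi$ and $\theta'<0$, and all real roots are negative.
\end{itemize}

\begin{theorem}[Two families of interior points]\label{thm:interior}
\leavevmode
\begin{enumerate}
\item Let $T$ be tridiagonal, with off-diagonal entries at least $\alpha>0$ and absolute row and column sums at most $M$. Put $\beta\coloneqq2(3M+1)/\alpha$. In every band $(p,q)$,
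\[
d(T)\ge\frac1{m+1}\min\Bigl\{1,\ \frac{\alpha}{2\beta^{\max(p,q)-1}}\Bigr\}.
\]
\item Every BTP Toeplitz matrix with $\lambda_->0$ has $d(T)>0$.
\end{enumerate}
In both cases, every $T+E$ with $|E|<d(T)$ has real simple spectrum in all sections and satisfies the hypotheses of Theorem~\ref{thm:favard}.
\end{theorem}
\begin{proof}
Both matrices are interlacing, the first by Sturm's theorem. The final assertion then follows from Theorem~\ref{thm:distance}. Each family is closed under transposition, so it suffices to bound $Q_T$. If $M$ bounds the absolute row sums and $|x|>M+1$, the row at which $|y_n|$ is largest gives $Q_T\ge1/(m+1)$. It remains to consider $|x|\le M+1$.

\emph{The tridiagonal case.}
Choose $n$ maximizing $|y_n|\beta^{-n}$. Then $n\ge a+1$, so row $n-1$ enters the maximum defining $Q_T$. Since $\beta\ge1$,
\[
|((T-x)y)_{n-1}|\ge|y_n|\Bigl(\alpha-\frac{2M+1}{\beta}-\frac M{\beta^2}\Bigr)\ge\frac\alpha2|y_n|.
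\]
The denominator for this row is at most $(m+1)\beta^{q-1}|y_n|$.

\emph{The Toeplitz case.}
If a Laurent polynomial has no zeros on $|z|=\varrho$ and has winding number zero there, its sufficiently large Toeplitz sections have uniformly bounded inverses in the norm $\max_n|y_n|\varrho^n$. This is the Baxter--Gohberg--Feldman theorem \cite[Chapter~3]{BG}, after a diagonal similarity.

For $x>0$, apply it to $z(\mathsf a(z)-x)$ with $|z_{q-1}|<\varrho<|z_q|$. The sections of this symbol have determinants $u_{a,b}(x)$, which are positive by Lemma~\ref{lem:corner}. For $x\le0$, apply it to $\mathsf a(z)-x$ with $|z_q|<\varrho<|z_{q+1}|$. Such a radius exists because $\lambda_->0$. These sections are invertible because the eigenvalues of $T_{[a,b]}$ are positive.

In both cases the inverses of all sections are uniformly bounded. Hence some row $i\in[a,b]$ satisfies $|((T-x)y)_i|\varrho^i\ge c(x)\max_j|y_j|\varrho^j$, with $c(x)>0$ independent of $a,b,y$. It follows that $\inf_{a,b,y}Q_T>0$ for each $x$. This infimum is $1$-Lipschitz in $x$, so it has a positive minimum on $[-M-1,M+1]$.
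\end{proof}

\begin{example}[Beyond total positivity]
Add entries $T_{n,n+2}=\varepsilon$ and $T_{n+2,n}=-\varepsilon$ to a Jacobi matrix as in (1). The product $T_{n,n+2}T_{n+2,n}<0$ is unchanged by shifts, by a change of sign, and by diagonal similarities. None of these operations can therefore give a symmetric or totally nonnegative matrix. For small $\varepsilon\ne0$, Theorem~\ref{thm:favard} nevertheless applies.

The symbol $(1+2z)^2(1+z)^3/z^2$ has $\lambda_-=1/108$ and gives a boundary point of the PBF class \cite[Section~4.2]{M}. By (2), the Favard theorem holds on a full neighborhood of it.
\end{example}

\subsection{The scalar measure of an arbitrary BTP matrix}

\begin{theorem}[Limit formula for the measure]\label{thm:carmona}
If $T$ is bounded and BTP, and $f$ is continuous with compact support in $(0,\infty)$, then
\[
\int f\,\dd\rho=\lim_{N\to\infty}\frac1\pi\int f(x)\,\frac{u_N(x)v_N(x)}{\chi_N(x)^2+\chi_{N+1}(x)^2}\,\dd x.
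\]
\end{theorem}
\begin{proof}
Add a real number $\tau$ to the last diagonal entry of $T_{[0,N]}$. This preserves $u_N$ and $v_N$, and the eigenvalues become the solutions of $\chi_{N+1}/\chi_N=\tau$. Consecutive leading sections are oscillatory and interlace, so $W\coloneqq\chi_{N+1}'\chi_N-\chi_N'\chi_{N+1}>0$ on the real line. The solutions are thus real and simple, and at most one is nonpositive.

By \eqref{eq:DJ}, the $(0,0)$ spectral measure $\rho_N^\tau$ has weight $u_Nv_N/W$ at each solution. These weights are positive on $(0,\infty)$. Since $\dd\tau=W\chi_N^{-2}\dd x$, the expression under the limit is the average of $\int f\,\dd\rho_N^\tau$ against $\dd\tau/(\pi(1+\tau^2))$.

It suffices to prove that $\int f\,\dd\rho_N^{\tau_N}\to\int f\,\dd\rho$ for every sequence $\tau_N$. Choose $g_N(x)=s_Nx+1-s_N$, with $0\le s_N\le1$, vanishing at the nonpositive eigenvalue if there is one. Then $g_N\rho_N^{\tau_N}$ is a positive measure. Each fixed moment of $\rho_N^{\tau_N}$ equals that of $\rho$ for large $N$. Along any subsequence on which $g_N\to g$, the moments of $g_N\rho_N^{\tau_N}$ therefore converge to those of the compactly supported measure $g\rho$. This implies weak convergence. Division by $g_N$ on the support of $f$, where $g>0$, completes the proof.
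\end{proof}

\section{Toeplitz tails of bounded variation}\label{sec:tails}

\subsection{Hypotheses and asymptotic formulas}

Assume throughout this section that the extreme diagonals of $T$ contain no zeros and that
\begin{equation}\label{eq:BV}
\sum_{n\ge p}|T_{n+1,n+1-j}-T_{n,n-j}|<\infty,\qquad
t_j\coloneqq\lim_{n\to\infty}T_{n,n-j},\qquad t_{-q}t_p\ne0,
\end{equation}
for $-q\le j\le p$. Let $J$ be a compact interval with nonempty interior on which the roots for the limiting symbol $\mathsf a$ satisfy
\begin{equation}\label{eq:roots}
\begin{gathered}
|z_{q-1}|<r<|z_{q+2}|,\qquad \{z_q,z_{q+1}\}=\{r\ee^{-\ii\theta},r\ee^{\ii\theta}\},\qquad 0<\theta<\pi,\\
\varpi\coloneqq-\theta'/\pi>0,\qquad
\sigma\coloneqq\frac{(-1)^{q-1}t_{-q}}{z_1\cdots z_{q-1}}>0.
\end{gathered}
\end{equation}
If $T$ is BTP, its Toeplitz limit is totally nonnegative. Then \eqref{eq:roots} holds precisely for $J\subset(\lambda_-,\lambda_+)$, and
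\[
w_0\coloneqq\frac{r\sin\theta}{\pi\sigma}
\]
is the scalar density of the Toeplitz limit \cite[Theorem~4.26]{M}.

Freeze row $n$ by putting $\mathsf a_n(z)\coloneqq\sum_jT_{n,n-j}z^j$. For $n\ge n_0$, with $n_0$ large, and $x$ in a complex neighborhood of $J$, the roots for $\mathsf a_n$ split in the same way. Let $r_n\ee^{\mp\ii\theta_n}$ be the middle pair, and let $\gamma_n$ be the reciprocal of the product of the $q-1$ smallest roots. For $n<n_0$, use the limiting values. These functions are holomorphic in $x$ and real on $J$. Define
\[
S_N\coloneqq\prod_{n<N}(-1)^{q-1}T_{n,n+q}\gamma_n,\qquad
R_N\coloneqq\prod_{n<N}r_n,\qquad
\Theta_N\coloneqq\sum_{n<N}\theta_n,\qquad
\kappa_N\coloneqq\frac{S_N}{R_N}.
\]

\begin{theorem}[Asymptotics, measure, and sine kernel]\label{thm:tail}
Assume \eqref{eq:BV} and \eqref{eq:roots}. Suppose that $T$ is BTP, or that $T$ is interlacing with $d(T)>0$. The following statements hold uniformly on $J$.
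\begin{enumerate}
\item There is a continuous function $F$ without zeros such that
\[
\chi_N=\kappa_N\bigl(2\re(F\ee^{\ii\Theta_N})+\mathrm o(1)\bigr),\qquad N\to\infty.
\]
Consecutive zeros of $\chi_N$ near $x$ are at distance $(1+\mathrm o(1))/(N\varpi(x))$.
\item On the interior of $J$, the measure $\rho$ is absolutely continuous, with the continuous positive density
\begin{equation}\label{eq:density}
w=w_0\lim_{N\to\infty}\frac{u_Nv_N}{\chi_N^2-\chi_{N+1}\chi_{N-1}}.
\end{equation}
\item The limits $A_n\coloneqq\lim_NA_n^N$ and $B_n\coloneqq\lim_NB_n^N$ exist. They solve $AT=xA$ and $TB=xB$, with $A_0=B_0=1$. The measures $\rho_N^{i,j}$ converge to $B_iA_jw\,\dd x$ against continuous functions supported in the interior of $J$. There are continuous functions $F_A,F_B$ without zeros such that, as $n\to\infty$,
\[
R_n^{-1}A_n=2\re(F_A\ee^{\ii\Theta_n})+\mathrm o(1),\qquad
R_nB_n=2\re(F_B\ee^{\ii\Theta_n})+\mathrm o(1).
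\]
\item Put $x=x_0+\xi/(N\varpi(x_0))$ and $x'=x_0+\eta/(N\varpi(x_0))$. For bounded real $\xi,\eta$, with $x_0,x,x'\in J$,
\[
\frac{w(x_0)}{N\varpi(x_0)}\Bigl(\frac{r(x')}{r(x)}\Bigr)^{N}\sum_{n=0}^{N-1}A_n(x)B_n(x')
=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)}+\mathrm o(1),\qquad N\to\infty.
\]
\end{enumerate}
\end{theorem}

As solutions of the two recurrences, $A_n$ and $B_n$ are weighted linear forms in the mixed-type polynomials. For a Toeplitz matrix they are the forms of \cite[Theorems~4.31 and~4.44]{M}. The proof first obtains the asymptotics of $\chi_N,u_N,v_N$ from transfer matrices. It then shows that the leading coefficients cannot vanish.

\subsection{Transfer matrices}

Row $n$ of $(T-x)y=0$ defines a companion matrix
\[
C_n:(y_{n-p},\dots,y_{n+q-1})\longmapsto(y_{n-p+1},\dots,y_{n+q}),
\]
where entries of $T$ with negative column index are zero. For large $n$, its eigenvalues are the reciprocals of the roots for $\mathsf a_n$. Write $C_n^{(k)}$ for its $k$th exterior power. Let $\omega_k$ be the exterior product of the last $k$ coordinate vectors, and let $\omega_k^*$ be the dual coordinate.

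\begin{lemma}[Shifted sections]\label{lem:transfer}
For $k\in\{q-1,q,q+1\}$ and $b\ge a\ge\max(0,k-q)$,
\begin{multline*}
\det(T-x)[\{a,\dots,b\},\{a+q-k,\dots,b+q-k\}]\\
=\Bigl(\prod_{n=a}^b(-1)^kT_{n,n+q}\Bigr)\,\omega_k^*C_b^{(k)}\cdots C_a^{(k)}\omega_k.
\end{multline*}
\end{lemma}
\begin{proof}
Take rows $a,\dots,b$ and columns $a+q-k,\dots,b+q$ of $T-x$, and append $k$ rows selecting the last $k$ unknowns. This square matrix has the determinant on the left. Move its first $k$ columns to the end, which contributes the sign $(-1)^{k(b-a+1)}$. The leading block becomes triangular, with diagonal entries $T_{n,n+q}$. Its Schur complement sends the first $k$ unknowns of a solution to the last $k$. This map is the lower right $k\times k$ block of $C_b\cdots C_a$.
\end{proof}

\begin{lemma}[Products of bounded variation]\label{lem:levinson}
Let $M_n(x)$ be square matrices, holomorphic near $J$, with $\sum_n\sup_x\|M_{n+1}-M_n\|<\infty$ and limit $M$. Suppose that on $J$ the eigenvalues of $M$ of largest modulus are simple, nonzero, and given by holomorphic functions $\mu^1,\dots,\mu^s$, with spectral projections $\Pi^i$. For large $n$, let $\mu_n^i$ be the nearby eigenvalues of $M_n$; for the remaining $n$, put $\mu_n^i\coloneqq\mu^i$. Assume $|\mu_n^1|=\dots=|\mu_n^s|$ on $J$, and write $\mu^i_{a,N}\coloneqq\prod_{n=a}^{N-1}\mu_n^i$.

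There are $\vartheta<1$ and $\delta_a\to0$ such that, near $J$, for large $a$ and all $N\ge a$,
\begin{equation}\label{eq:product}
M_{N-1}\cdots M_a=\sum_i\mu^i_{a,N}\Pi^i+\mathrm O(\delta_a+\vartheta^{N-a})\prod_{n=a}^{N-1}\max_i|\mu_n^i|.
\end{equation}
For every $a\ge0$, there are continuous matrices $Y_a^i$ on $J$ such that
\begin{equation}\label{eq:limit}
M_{N-1}(x)\cdots M_a(x)=\sum_i\mu^i_{a,N}(x)\bigl(Y_a^i(x_0)+\mathrm o(1)\bigr),\qquad N\to\infty.
\end{equation}
For each $c>0$, this holds uniformly for $x_0\in J$ and complex $x$ with $|x-x_0|\le c/N$. Moreover, $Y_a^i=\Pi^i+\mathrm O(\delta_a)$.
\end{lemma}
\begin{proof}
Let $\Pi_n^i$ be the corresponding projections of $M_n$, and let $\Pi_n^0,\Pi^0$ be the complementary projections. As contour integrals of resolvents, they have bounded variation uniformly near $J$. So does $G_n\coloneqq\sum_{i=0}^s\Pi_n^i\Pi^i$, which tends to $I$ and satisfies $G_n\Pi^i=\Pi_n^iG_n$. For large $n$,
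\[
G_{n+1}^{-1}M_nG_n=\sum_{i\ge1}\mu_n^i\Pi^i+Z_n+E_n,
\]
where $Z_n=\Pi^0Z_n\Pi^0\to M\Pi^0$ and $\sum_n\sup_x\|E_n\|<\infty$.

On a smaller neighborhood, the spectral radius of $M\Pi^0/\max_i|\mu^i|$ is uniformly less than one. A fixed power of this matrix thus has norm uniformly less than one. Hence products of consecutive matrices $Z_n/\max_i|\mu_n^i|$ decay geometrically. Variation of constants and Gronwall's inequality give \eqref{eq:product}, with
\[
\delta_a\coloneqq\sup_{n\ge a}\sup_x\|G_n-I\|+\sum_{n\ge a}\sup_x\|E_n\|.
\]

On $J$, put $Y_{a,N}^i\coloneqq\Pi^iM_{N-1}\cdots M_a/\mu_{a,N}^i$. Splitting the product at a large index $n$ and using \eqref{eq:product} gives $Y_{a,N}^i=Y_{a,n}^i+\mathrm O(\delta_n+\vartheta^{N-n})$. These matrices therefore converge uniformly to a limit $Y_a^i$, and \eqref{eq:product} gives its stated size. For $|x-x_0|\le c/N$, the ratios $|\mu_n^i(x)/\mu_n^j(x)|$ are $1+\mathrm O(1/N)$. Thus all the products $|\mu_{n,N}^i(x)|$ are comparable. Split again at $n$, let $N\to\infty$, and then let $n\to\infty$. This proves \eqref{eq:limit}.
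\end{proof}

By \eqref{eq:roots}, the lemma applies to $C_n^{(q-1)}$, $C_n^{(q)}$, and $C_n^{(q+1)}$. Their leading eigenvalues are, respectively,
\[
\gamma_n,\qquad \gamma_nr_n^{-1}\ee^{\pm\ii\theta_n},\qquad \gamma_nr_n^{-2}.
\]
Lemma~\ref{lem:transfer} then gives continuous functions $U_a,V_a,F_a$ on $J$, the first two real, such that
\begin{equation}\label{eq:three}
\begin{aligned}
u_{a,N}&=S_N(U_a+\mathrm o(1)),\qquad
v_{a,N}=S_NR_N^{-2}(V_a+\mathrm o(1)),\\
\chi_{a,N-1}&=\kappa_N\bigl(F_a\ee^{\ii\Theta_N}+\overline{F_a}\ee^{-\ii\Theta_N}+\mathrm o(1)\bigr).
\end{aligned}
\end{equation}
These formulas hold for complex $x$ with $|x-x_0|\le c/N$, the coefficients being evaluated at $x_0$. Since $\kappa_{N+1}/\kappa_N\to\sigma/r$, substitution in \eqref{eq:DJ} gives
\begin{equation}\label{eq:wronskian}
\frac{4\sigma\sin\theta}{r}\,\im\bigl(F_a\overline{F_{a+1}}\bigr)=U_aV_a.
\end{equation}

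\subsection{Nonvanishing of the leading coefficients}

\begin{lemma}[Absence of resonances]\label{lem:nonzero}
Under the hypotheses of Theorem~\ref{thm:tail}, the functions $U_0,V_0,F_0$ have no zeros on $J$.
\end{lemma}
\begin{proof}
By \eqref{eq:wronskian}, $F_a$ is nonzero wherever $U_aV_a$ is. It is enough to treat $U_0$ and $V_0$.

\emph{Distant starting rows.}
Let $k=q\pm1$, and let $\Pi$ be the rank-one leading projection for the $k$th exterior power of the limiting companion matrix. The invariant subspace of the $k$ largest eigenvalues consists of solutions of a recurrence of order $k$ with nonzero roots. It is parametrized by the last $k$ coordinates, so $\omega_k^*\Pi\ne0$. The complementary invariant subspace is parametrized by the first $m-k$ coordinates. It is therefore transverse to the span of the last $k$ coordinate vectors, so $\Pi\omega_k\ne0$. Hence $\omega_k^*\Pi\omega_k\ne0$. By the last assertion of Lemma~\ref{lem:levinson}, $U_a$ and $V_a$ have no zeros on $J$ for all large $a$.

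\emph{The BTP case.}
Here $J\subset(0,\infty)$ and $S_N>0$. Lemma~\ref{lem:corner} gives $U_a\ge0$, so $U_{c+q}>0$ for large $c$. Dividing its first inequality by $S_N$ and letting $N\to\infty$ yields
\[
U_0(x)\ge x^{q-1}T_{c,c+q}\,u_{0,c}(x)\,U_{c+q}(x)>0.
\]
The second inequality gives $V_0>0$ in the same way.

\emph{The case $d(T)>0$.}
Proceed by descending induction on $a$. Suppose that $U_{a+1}V_{a+1}$, and hence $F_{a+1}$, has no zeros on $J$. Since $\Theta_N'/N\to-\pi\varpi$, formula \eqref{eq:three} shows that the zeros of $\chi_{a+1,N}$ become dense in $J$.

Let $\lambda$ be such a zero. Extend a right eigenvector $y$ of $T_{[a+1,N]}$ by zero; interlacing gives $y_{a+1}\ne0$. Among the rows $a,\dots,N$, only row $a$ can have a nonzero residual $\epsilon\coloneqq((T-\lambda)y)_a$. Thus $|\epsilon|\ge d(T)|y_{a+1}|$. Cramer's rule for rows $a,\dots,N-1$ gives
\[
u_{a,N}(\lambda)\,y_{a+1}=\epsilon\,u_{a+1,N}(\lambda).
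\]
Therefore $|u_{a,N}|\ge d(T)|u_{a+1,N}|$ at these zeros. Uniform convergence and continuity give $|U_a|\ge d(T)|U_{a+1}|$ on $J$. Left eigenvectors give the same bound for $V_a$, completing the induction.
\end{proof}

\subsection{Proof of the asymptotic formulas}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $F\coloneqq F_0$, $U\coloneqq U_0$, and $V\coloneqq V_0$.

\emph{Zeros of the characteristic polynomials.}
Let $x=x_0+\xi/(N\varpi(x_0))$, with $\xi$ complex and bounded. Since $\theta_n\to\theta$ together with its derivatives, $\Theta_N(x)=\Theta_N(x_0)-\pi\xi+\mathrm o(1)$. With $\phi_N\coloneqq\Theta_N(x_0)+\arg F(x_0)$, formula \eqref{eq:three} gives
\begin{equation}\label{eq:cos}
\begin{aligned}
\chi_N(x)/\kappa_N(x)&=2|F|\cos(\phi_N-\pi\xi)+\mathrm o(1),\\
\chi_{N+1}(x)/\kappa_N(x)&=2|F|(\sigma/r)\cos(\phi_N+\theta-\pi\xi)+\mathrm o(1).
\end{aligned}
\end{equation}
Here and below, $F,U,V,\sigma,r,\theta,\varpi$ without an argument are evaluated at $x_0$. As $F\ne0$, Hurwitz's theorem proves (1).

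\emph{The kernel of a finite section.}
Let $x'=x_0+\eta/(N\varpi)$. By \eqref{eq:cos}, the numerator in \eqref{eq:CD} equals
\[
\kappa_N(x)\kappa_N(x')\Bigl(\frac{4\sigma|F|^2\sin\theta}{r}\,\sin\pi(\xi-\eta)+\mathrm o(1)\Bigr).
\]
The error is holomorphic in $(\xi,\eta)$ and vanishes for $\xi=\eta$. By the maximum principle it remains $\mathrm o(1)$ after division by $\xi-\eta$. Also,
\[
v_N(x)u_N(x')=\kappa_N(x)\kappa_N(x')\,\frac{R_N(x')}{R_N(x)}\,(UV+\mathrm o(1)).
\]
Define
\[
w\coloneqq\frac{rUV}{4\pi\sigma|F|^2\sin\theta},
\]
which is continuous and nonzero by Lemma~\ref{lem:nonzero}. Then
\begin{equation}\label{eq:finite-sine}
\frac{w}{N\varpi}\,\frac{R_N(x')}{R_N(x)}\,k^N(x,x')=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)}+\mathrm o(1).
\end{equation}

\emph{The density.}
By \eqref{eq:weights} and \eqref{eq:finite-sine}, an eigenvalue $\lambda\in J$ has weight $(1+\mathrm o(1))w(\lambda)/(N\varpi(\lambda))$ in $\rho_N$. The weights are positive and the eigenvalues become dense, so $w>0$. By (1), the integral against $\rho_N$ of a continuous function supported in the interior of $J$ is asymptotically a Riemann sum for $w\,\dd x$. Finally, \eqref{eq:three} gives
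\[
\chi_N^2-\chi_{N+1}\chi_{N-1}=\kappa_N^2\bigl(4|F|^2\sin^2\theta+\mathrm o(1)\bigr).
\]
This identifies $w$ with \eqref{eq:density} and proves (2).

\emph{The linear forms.}
For a linear functional $\psi$ on the $(q-1)$st exterior power, define
\[
\iota_\psi(s_1\wedge\dots\wedge s_q)\coloneqq\sum_{i=1}^q(-1)^{i-1}\psi(s_1\wedge\dots\wedge\widehat{s_i}\wedge\dots\wedge s_q)\,s_i.
\]
For $0\le n\le N$, put
\[
\Omega_n\coloneqq C_{n-1}^{(q)}\cdots C_0^{(q)}\omega_q,\qquad
\psi_n^N\coloneqq\omega_{q-1}^*C_{N-1}^{(q-1)}\cdots C_n^{(q-1)}.
\]
The definition of $\iota$ gives $C_n\iota_{\psi_n^N}\Omega_n=\iota_{\psi_{n+1}^N}\Omega_{n+1}$. The vectors $\iota_{\psi_n^N}\Omega_n$ are therefore the windows $(y_{n-p},\dots,y_{n+q-1})$ of one solution of rows $0,\dots,N-1$. The case $n=0$ shows that $y_j=0$ for $j<0$ and that $y_0=\psi_0^N(\omega_{q-1})$. The case $n=N$ shows that $y_{N+1}=\dots=y_{N+q-1}=0$. For large $N$ one has $u_N\ne0$ on $J$, and these conditions determine the solution. Hence $y_n=y_0B_n^N$.

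Normalize by
\[
\widehat\psi_n^N\coloneqq\frac{\psi_n^N}{\prod_{j=n}^{N-1}\gamma_j},\qquad
\widehat\Omega_n\coloneqq\frac{R_n\Omega_n}{\prod_{j<n}\gamma_j}.
\]
Lemma~\ref{lem:transfer} gives $y_0=(u_N/S_N)\prod_{j<N}\gamma_j$. Thus $R_nB_n^N$ is coordinate $p+1$ of
\[
\frac{S_N}{u_N}\,\iota_{\widehat\psi_n^N}\widehat\Omega_n .
\]
Here $S_N/u_N\to1/U$. By Lemma~\ref{lem:levinson}, $\widehat\psi_n^N$ is uniformly bounded and converges as $N\to\infty$ for each $n$. It tends to $\omega_{q-1}^*\Pi$ as $\min(n,N-n)\to\infty$, where $\Pi$ is the leading projection. The same lemma gives $\widehat\Omega_n=2\re(\Omega\ee^{\ii\Theta_n})+\mathrm o(1)$, with $\Omega$ continuous.

It follows that $B_n$ exists, solves $TB=xB$, and has the form stated in (3). Moreover,
\begin{equation}\label{eq:layer}
\sup_JR_n|B_n^N-B_n|\ \text{ is bounded for large $N$, and tends to $0$ as }\min(n,N-n)\to\infty.
\end{equation}

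The transpose satisfies the same hypotheses, with $r,\theta,\sigma$ replaced by $r^{-1},\theta,\sigma/r^2$. Its frozen symbols use the columns of $T$. By \eqref{eq:BV}, their coefficients differ from those of $\mathsf a_n(1/z)$ by summable amounts. The corresponding products and phases thus differ from $R_n^{-1}$ and $\Theta_n$ by uniformly convergent nonzero factors and uniformly convergent summands, respectively. This gives the assertions for $A_n$, including \eqref{eq:layer} with $R_n^{-1}$ in place of $R_n$. Formula \eqref{eq:weights} and the preceding Riemann sum now give the limit of $\rho_N^{i,j}$.

\emph{The sine kernel.}
For $n\le N$, the ratio $R_n(x)/R_n(x')$ is bounded above and below. By \eqref{eq:layer} and its left counterpart,
\[
\sum_{n=0}^{N-1}A_n(x)B_n(x')=k^N(x,x')+\mathrm o(N).
\]
Since $r_n\to r$ together with its derivatives, $R_N(x')/R_N(x)=(r(x')/r(x))^N(1+\mathrm o(1))$. Hence \eqref{eq:finite-sine} proves (4). If $F_A$ or $F_B$ vanished at $x_0$, then $A_n(x_0)B_n(x_0)$ would tend to zero. This contradicts (4) at $\xi=\eta=0$ and completes the proof of (3).
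\end{proof}

\subsection{The boundary determinant and sharpness}

Let $T_0$ be BTP Toeplitz, and let $T_C$ be obtained by adding a matrix $C$ to its initial $p\times q$ block. The boundary determinant of \cite{M} is $d_C(x)=\det(I_q-G^+(x)C)$. Here $G^+$ is the upper boundary value of the initial $q\times p$ block of the resolvent of $T_0$, continued from infinity.

\begin{corollary}[Nonvanishing in every bandwidth]\label{cor:boundary}
If $T_C$ has a PBF with bounded factors, then $d_C(x)\ne0$ for all $x\in(\lambda_-,\lambda_+)$.
\end{corollary}
\begin{proof}
The matrix $T_C$ is BTP and satisfies \eqref{eq:BV}. Its Favard measure is a weak limit of $H[\rho_N^{i,j}]K$, for constant matrices $H,K$; this is the construction in the proof of \cite[Corollary~4.21]{M}. By Theorem~\ref{thm:tail}(3), it equals $H[B_iA_j]K\,w\,\dd x$ on $(\lambda_-,\lambda_+)$ and has no atoms there. By \cite[Lemma~4.51]{M}, $d_C$ vanishes at an interior point exactly when the measure has an atom at that point.
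\end{proof}

\begin{example}[Summability of the differences is sharp]\label{ex:sharp}
The following matrix is of von Neumann--Wigner type. Take the Jacobi matrix with diagonal $4$ and off-diagonal entries $\alpha_{2j}=1$ and $\alpha_{2j+1}=(j+2)/(j+1)$. It is positive definite, hence BTP, and its Toeplitz limit has support $[2,6]$. The differences $\alpha_{n+1}-\alpha_n$ belong to $\ell^s$ for every $s>1$. The sequence $y_{2j}=(-1)^j/(j+1)$, $y_{2j+1}=0$ is a square-summable eigenvector with eigenvalue $4$. Thus $\rho$ has an interior atom.
\end{example}

\section{Conclusions and outlook}

A positive bidiagonal factorization is one way to secure the spectral Favard theorem, and the single inequality $d(T)>0$ is another. For an interlacing matrix, this inequality is necessary and sufficient for the Gauss quadratures to remain positive under small perturbations. It can hold where total positivity and symmetry both fail. Under bounded variation, either total positivity or $d(T)>0$ keeps the leading coefficients of the corner cofactors away from zero. The density, the oscillatory asymptotics, and the sine kernel then follow from those coefficients.

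Two questions are not settled here. The first is whether $d(T)>0$ for every bounded BTP matrix whose extreme diagonals and section spectra stay away from zero; Theorem~\ref{thm:interior} proves this for Jacobi and Toeplitz matrices. The second concerns the endpoints of the support, where the middle roots meet and Theorem~\ref{thm:tail} does not apply.

\begin{thebibliography}{99}
\bibitem{AKS} A. I. Aptekarev, V. A. Kalyagin, and E. B. Saff, \emph{Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials}, Constructive Approximation \textbf{30} (2009), 175--223.

\bibitem{BL} Z. Benzaid and D. A. Lutz, \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations}, Studies in Applied Mathematics \textbf{77} (1987), 195--221.

\bibitem{BG} A. B\"ottcher and S. M. Grudsky, \emph{Spectral Properties of Banded Toeplitz Matrices}, SIAM, Philadelphia, 2005.

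\bibitem{BFM} A. Branquinho, A. Foulqui\'e-Moreno, and M. Ma\~nas, \emph{Spectral theory for bounded banded matrices with positive bidiagonal factorization and mixed multiple orthogonal polynomials}, Advances in Mathematics \textbf{434} (2023), 109313.

\bibitem{BFMU} A. Branquinho, A. Foulqui\'e-Moreno, and M. Ma\~nas, \emph{Unbounded banded matrices, shifted positive bidiagonal factorizations, and mixed-type multiple orthogonality}, arXiv:2601.12453.

\bibitem{Car} R. Carmona, \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, Journal of Functional Analysis \textbf{51} (1983), 229--258.

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea, Providence, RI, 2002.

\bibitem{Kot} D. M. Kotelyanskii, \emph{On some sufficient conditions for the spectrum of a matrix to be real and simple}, Matematicheskii Sbornik \textbf{36} (1955), 163--168.

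\bibitem{M} M. Ma\~nas, \emph{Banded totally positive matrices and positive bidiagonal factorizations: Existence, stability, and Toeplitz orthogonality}, arXiv:2610.08568.

\bibitem{MN} A. M\'at\'e and P. Nevai, \emph{Orthogonal polynomials and absolutely continuous measures}, in Approximation Theory IV, Academic Press, New York, 1983, 611--617.

\bibitem{MNT} A. M\'at\'e, P. Nevai, and V. Totik, \emph{Asymptotics for orthogonal polynomials defined by a recurrence relation}, Constructive Approximation \textbf{1} (1985), 231--248.

\bibitem{OP} W. Oettli and W. Prager, \emph{Compatibility of approximate solution of linear equations with given error bounds for coefficients and right-hand sides}, Numerische Mathematik \textbf{6} (1964), 405--409.

\bibitem{SS} B. Shapiro and F. \v{S}tampach, \emph{Non-self-adjoint Toeplitz matrices whose principal submatrices have real spectrum}, Constructive Approximation \textbf{49} (2019), 191--226.

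\bibitem{ST} G. \'Swiderski and B. Trojan, \emph{Asymptotic behaviour of Christoffel--Darboux kernel via three-term recurrence relation I}, Constructive Approximation \textbf{54} (2021), 49--116.
\end{thebibliography}
\end{document}
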